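\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nR}{\mathbb{R}}
\newcommand{\nZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of the Sharp Logarithmic Criterion \\ for Multilinear Fourier Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A. Haar, extending a bilinear theorem of G. Dosidis, B. Park, and L. Slav\'ikov\'a, found the smallest logarithmic moment of a band-limited kernel which guarantees that the sum of its dyadic dilates is a bounded multilinear operator. We give a short proof of his theorem, including all endpoints involving $H_1$, $L_\infty$, and $BMO$. All the functions are dominated by powers of the averages of a single function in $L_2$, and the logarithm then comes from one application of Plancherel's theorem. The proof needs neither the shifted square and maximal function theorems nor interpolation of Hardy spaces.
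\end{abstract}

\section{Introduction}\label{sec:intro}

H\"ormander's multiplier theorem \cite{Hor} asks for smoothness of the symbol at every dyadic scale. On the side of the kernel this is a decay condition, and A. Baernstein and E. Sawyer \cite{BS} and A. Seeger \cite{See} showed that a logarithmic moment is enough. For symbols obtained by summing the dyadic dilates of one function, the optimal power of the logarithm was found in the linear and bilinear cases by G. Dosidis, B. Park, and L. Slav\'ikov\'a \cite{DPS}, and for all degrees of multilinearity by A. Haar \cite{Haar}.

Both of these papers rely on sharp bounds for the shifted operators used by C. Muscalu \cite{Mus}. Specifically, the proof in \cite{Haar} uses the shifted square function theorem of \cite{DPS}, the shifted maximal theorem on Hardy spaces of \cite{Park}, vector-valued inequalities for Peetre's maximal function, and a description of $BMO$ by large subsets of dyadic cubes. It treats the vertices, the interior, and the facets of the simplex of exponents separately, and reaches the remaining faces by complex interpolation between $H_1$ and $L_\infty$. The purpose of this paper is to replace all of this with one short argument, whose inputs are textbook facts about operators with no shift.

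Fix $d\geqslant 1$ and $n\geqslant 2$. We write $\cS_0(\nR^d)$ for the Schwartz functions with all moments zero, and $H_p$ for the real Hardy space on $\nR^d$, so that $H_p=L_p$ for $1<p\leqslant\infty$. Let $Y_p=L_p$ for $1\leqslant p<\infty$ and $Y_\infty=BMO$. We consider kernels
\begin{equation}\label{eq:kernel}
K\in L_1(\nR^{nd}),\qquad \supp\widehat K\subset\{\xi\in\nR^{nd}: 1/2\leqslant|\xi|\leqslant 2\}.
\end{equation}
With $K_\ell=2^{\ell nd}K(2^\ell\cdot)$, put
\[
T(f_1,\ldots,f_n)(x)=\sum_{\ell\in\nZ}K_\ell*(f_1\otimes\cdots\otimes f_n)(x,\ldots,x),
\qquad
D_\lambda(K)=\int_{\nR^{nd}}|K(y)|\,(\log(e+|y|))^\lambda\,dy .
\]

\begin{thm}[{\cite[Theorem 1]{Haar}}]\label{thm:main}
Let $1\leqslant p_1,\ldots,p_n,p\leqslant\infty$ satisfy $\frac1p=\frac1{p_1}+\cdots+\frac1{p_n}$. Let $\lambda_*$ be the sum of the $n-1$ largest of the numbers $\frac1{p_1},\ldots,\frac1{p_n},\frac1{p'}$, counted with multiplicity. If $\lambda\geqslant\lambda_*$, then there is $C=C(p_1,\ldots,p_n,d,n)$ such that
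\begin{equation}\label{eq:main}
\|T(f_1,\ldots,f_n)\|_{Y_p}\leqslant C\,D_\lambda(K)\prod_{k=1}^n\|f_k\|_{H_{p_k}}
\end{equation}
for all $K$ satisfying \eqref{eq:kernel} with $D_\lambda(K)<\infty$ and all $f_1,\ldots,f_n\in\cS_0(\nR^d)$.

If $\lambda<\lambda_*$, then for every $C>0$ there are such $K,f_1,\ldots,f_n$ for which \eqref{eq:main} fails.
\end{thm}

\begin{rem}
In \cite{DPS,Haar} the criterion is applied to rough homogeneous kernels in $L(\log L)^\alpha$. That application has since been improved to $L\log L$ in a preprint of X. Cen \cite{Cen}. Here we are concerned only with Theorem \ref{thm:main}.
\end{rem}

\noindent\textbf{Idea of the Proof:} As in \cite{DPS,Haar}, we must bound a sum over scales of integrals of $n+1$ shifted factors, two of which have cancellation. We build one function $g\in L_2$ such that, before it is shifted, the $k$-th factor is at most a constant times the power $2/p_k$ of the average of $g$ at the same scale. The factors without cancellation then merge into one weight, and the Cauchy--Schwarz inequality separates the other two. After a translation, the weight is an unshifted average of $g$ plus a nonnegative error. The unshifted part is classical. The error is bounded in $L_2(\ell_2)$ by Plancherel's theorem, whatever the exponents are.

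The new step is this use of a common majorant to move the whole problem of the shifts into $L_2$. Several ingredients are borrowed. The reduction to shifted products and the counterexample are adapted from \cite{DPS,Haar}, and removing a shift by translating inside an $L_2(\ell_2)$ norm is Haar's idea. Comparing two families of averages by means of a square function and Plancherel's theorem is a standard technique for maximal operators; see \cite{SW,DR}. Using averages of a power of the area function as a weight, together with Jensen's inequality, comes from the factorization of tent spaces by W. Cohn and I. Verbitsky \cite{CV}.

\medskip

\noindent\textbf{Plan of the Paper:} Section \ref{sec:setup} lists the classical results we use and proves the Plancherel estimate. Section \ref{sec:proof} proves \eqref{eq:main}, and Section \ref{sec:converse} shows that $\lambda_*$ cannot be lowered.

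\medskip

\noindent\textbf{Notation:} We set $p_{n+1}=p'$, so that $\sum_{k=1}^{n+1}1/p_k=1$. For $\xi=(\xi_1,\ldots,\xi_n)$ and $y=(y_1,\ldots,y_n)$ in $\nR^{nd}$ we set
\[
\xi_{n+1}=-\xi_1-\cdots-\xi_n,\qquad y_{n+1}=0 .
\]
The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$. For a Schwartz function $\Phi$ on $\nR^d$ we write $\Phi_\ell=2^{\ell d}\Phi(2^\ell\cdot)$. Sums over $\ell$ run over $\nZ$, and $r_+=\max\{r,0\}$. Constants implicit in $\lesssim$ and $\sim$ depend only on $d$, $n$, the exponents, and fixed auxiliary functions.

\section{Preliminary Material}\label{sec:setup}

\subsection{Classical Estimates}

Fix $\phi,\psi$ with $\widehat\phi,\widehat\psi\in C_c^\infty(\nR^d)$ such that $\widehat\phi=1$ near the origin and
\[
\supp\widehat\phi\subset\{|\zeta|\leqslant 1/(5n)\},\qquad \widehat\phi(\zeta)+\widehat\psi(\zeta)=1\quad\text{for }|\zeta|\leqslant 2n .
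\]
In particular, $\widehat\psi$ vanishes near the origin. Let $A_\ell h(x)$ be the average of $h$ over the open ball $B(x,2^{-\ell})$, and let $M$ be the uncentered Hardy--Littlewood maximal operator over balls, which is bounded on $L_2$. The nontangential maximal function and the area function are
\[
\cN_\Phi f(x)=\sup_{\ell}\ \sup_{|z-x|<2^{-\ell}}|\Phi_\ell*f(z)|,
\qquad
Sf=\Big(\sum_\ell A_\ell\big(|\psi_\ell*f|^2\big)\Big)^{1/2}.
\]
We use three standard facts.

First, for every Schwartz function $\Phi$ and $1\leqslant q<\infty$,
\begin{equation}\label{eq:hardy}
\|\cN_\Phi f\|_{L_q}+\|Sf\|_{L_q}\lesssim\|f\|_{H_q}.
\end{equation}
For $\cN_\Phi$, see \cite{FS} or \cite[Chapter III, Section 1]{Stein}. For $S$, this is the Calder\'on--Zygmund theorem for kernels with values in a Hilbert space \cite[Chapter I, Section 6, and Chapter III, Section 3]{Stein}. It applies because the kernel $x\mapsto(\psi_\ell(x+2^{-\ell}u))_{\ell,u}$, with values in $L_2(\nZ\times B(0,1))$, has size $O(|x|^{-d})$ and gradient $O(|x|^{-d-1})$, and $S$ is bounded on $L_2$ by Plancherel's theorem.

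Second, we have Carleson's inequality
\begin{equation}\label{eq:carleson}
\sum_\ell\int_{\nR^d}|\psi_\ell*f|^2\,|A_\ell g|^2\,dx\lesssim\|f\|_{L_\infty}^2\|g\|_{L_2}^2 ;
\end{equation}
see \cite[Section 3.3]{Gra}. Indeed, $\sum_\ell|\psi_\ell*f(x)|^2dx\otimes\delta_{2^{-\ell}}$ is a Carleson measure of norm $O(\|f\|_{L_\infty}^2)$, and the nontangential maximal function of $(A_\ell g)_\ell$ is at most $Mg$.

Third, for every bounded measurable $u$ and $1\leqslant p\leqslant\infty$,
\begin{equation}\label{eq:duality}
\|u\|_{Y_p}\sim\sup\Big\{\Big|\int_{\nR^d}uf\,dx\Big| : f\in L_1\cap H_{p'},\ \|f\|_{H_{p'}}\leqslant1\Big\}.
\end{equation}
This is the duality of Lebesgue spaces if $p<\infty$, and that of $H_1$ and $BMO$ if $p=\infty$ \cite[Chapter IV, Section 1]{Stein}.

\subsection{The Source of the Logarithm}

The following is the only estimate for a shifted operator that we need.

\begin{lem}\label{lem:plancherel}
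For $g\in L_2(\nR^d)$ and $z\in\nR^d$,
\[
\sum_\ell\big\|A_\ell g(\cdot-2^{-\ell}z)-A_\ell g\big\|_{L_2}^2\lesssim\log(e+|z|)\,\|g\|_{L_2}^2 .
\]
\end{lem}

\begin{proof}
Let $b$ be the indicator function of the unit ball divided by its volume. Then $|\widehat b(\zeta)|\lesssim\min\{1,|\zeta|^{-1}\}$, because $b$ and its first derivatives are finite measures. The $\ell$-th difference is given by a Fourier multiplier of modulus
\[
\big|\widehat b(2^{-\ell}\zeta)\big|\,\big|e^{-2\pi i2^{-\ell}z\cdot\zeta}-1\big|\lesssim\min\{|z|r_\ell,\ 1,\ 1/r_\ell\},\qquad r_\ell=2^{-\ell}|\zeta| .
\]
Fix $\zeta\neq0$ and sum the squares over $\ell$. The terms with $r_\ell\leqslant(e+|z|)^{-1}$ or $r_\ell\geqslant1$ are bounded by geometric series with sum $O(1)$. There are $O(\log(e+|z|))$ other terms, each of them $O(1)$. Plancherel's theorem finishes the proof.
\end{proof}

\section{Proof of the Positive Result}\label{sec:proof}

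\subsection{Reducing the Proof to One Estimate}

We deduce \eqref{eq:main} from the following proposition, in which all $n+1$ functions are on an equal footing.

\begin{prop}\label{prop:key}
Let $\Phi^1,\ldots,\Phi^{n+1}\in\{\phi,\psi\}$, and suppose that $\Phi^s=\Phi^t=\psi$ for some $s\neq t$. If $f_k\in H_{p_k}$ and $z_k\in\nR^d$ with $|z_k|\leqslant R$ for $1\leqslant k\leqslant n+1$, then
\begin{equation}\label{eq:key}
\sum_\ell\int_{\nR^d}\prod_{k=1}^{n+1}\big|\Phi^k_\ell*f_k(x-2^{-\ell}z_k)\big|\,dx
\lesssim(\log(e+R))^{\left(\frac12-\frac1{p_s}\right)_++\left(\frac12-\frac1{p_t}\right)_+}\prod_{k=1}^{n+1}\|f_k\|_{H_{p_k}} .
\end{equation}
\end{prop}

The exponent in \eqref{eq:key} is at most $\lambda_*$. To see this, note that it is largest when $1/p_s$ and $1/p_t$ are the two smallest of the numbers $1/p_k$. These two are at most $1/2$, since there are at least three numbers and their sum is $1$. For this pair, therefore,
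\begin{equation}\label{eq:exponent}
\Big(\frac12-\frac1{p_s}\Big)_++\Big(\frac12-\frac1{p_t}\Big)_+=1-\frac1{p_s}-\frac1{p_t}=\lambda_* .
\end{equation}

Now let $f_1,\ldots,f_n\in\cS_0(\nR^d)$ and $f_{n+1}\in L_1\cap H_{p'}$. Since $\sum_\ell|\widehat K(2^{-\ell}\xi)|\leqslant3\|K\|_{L_1}$, the series defining $T(f_1,\ldots,f_n)$ converges uniformly to a bounded function. Thus
\[
\int_{\nR^d}T(f_1,\ldots,f_n)\,f_{n+1}\,dx=\sum_\ell\Lambda_\ell(f_1,\ldots,f_{n+1}),
\]
where, by Fourier inversion,
\begin{equation}\label{eq:form}
\Lambda_\ell(f_1,\ldots,f_{n+1})
=\int_{\nR^{nd}}\widehat K(2^{-\ell}\xi)\prod_{k=1}^{n+1}\widehat{f_k}(\xi_k)\,d\xi
=\int_{\nR^{nd}}K(y)\int_{\nR^d}\prod_{k=1}^{n+1}f_k(x-2^{-\ell}y_k)\,dx\,dy .
\end{equation}

On $\supp\widehat K$ we have $|\xi_k|\leqslant2n$ for all $k\leqslant n+1$, so $\prod_{k=1}^{n+1}(\widehat\phi+\widehat\psi)(\xi_k)=1$ there. When this product is expanded, every term with fewer than two factors $\widehat\psi$ vanishes on $\supp\widehat K$. Indeed, if $n$ of the vectors $\xi_1,\ldots,\xi_{n+1}$ have length at most $1/(5n)$, then the remaining one has length at most $1/5$, and so $|\xi|\leqslant 2/5$. Inserting the expansion, evaluated at $2^{-\ell}\xi$, into the first formula in \eqref{eq:form} gives
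\[
\Lambda_\ell(f_1,\ldots,f_{n+1})=\sum_{\Phi^1,\ldots,\Phi^{n+1}}\Lambda_\ell\big(\Phi^1_\ell*f_1,\ldots,\Phi^{n+1}_\ell*f_{n+1}\big),
\]
where the sum is over the tuples in $\{\phi,\psi\}^{n+1}$ in which $\psi$ occurs at least twice. To each term we apply the second formula in \eqref{eq:form}, and then Proposition \ref{prop:key} with $z_k=y_k$ and $R=|y|$. This yields
\[
\Big|\int_{\nR^d}T(f_1,\ldots,f_n)\,f_{n+1}\,dx\Big|\lesssim D_{\lambda_*}(K)\prod_{k=1}^{n+1}\|f_k\|_{H_{p_k}} .
\]
Since $D_{\lambda_*}(K)\leqslant D_\lambda(K)$ for $\lambda\geqslant\lambda_*$, the estimate \eqref{eq:main} follows from \eqref{eq:duality}. The rest of this section proves Proposition \ref{prop:key}.

\subsection{A Common Majorant}

We may assume that $\|f_k\|_{H_{p_k}}=1$ for every $k$. Define
\[
g(x)=\Big(e^{-|x|^2}+\sum_{k:\,p_k<\infty}\big(\cN_{\Phi^k}f_k(x)+Sf_k(x)\big)^{p_k}\Big)^{1/2},
\qquad G_\ell=A_\ell g,\qquad F_{k,\ell}=|\Phi^k_\ell*f_k| .
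\]
By \eqref{eq:hardy}, $\|g\|_{L_2}\lesssim1$. The Gaussian is there only to make $g$ and $G_\ell$ strictly positive. We need two properties of $G_\ell$, neither of which involves the shifts.

The first is the pointwise bound
\begin{equation}\label{eq:pointwise}
F_{k,\ell}\lesssim G_\ell^{2/p_k},\qquad 1\leqslant k\leqslant n+1 .
\end{equation}
If $p_k=\infty$, this says that $F_{k,\ell}\lesssim1$, which is clear. If $p_k<\infty$, then $F_{k,\ell}(x)^{p_k/2}\leqslant g(z)$ for every $z\in B(x,2^{-\ell})$ by the definition of $\cN_{\Phi^k}$, and we average over $z$.

The second is that, with $a_k=2-4/p_k$,
\begin{equation}\label{eq:unshifted}
J_k:=\sum_\ell\int_{\nR^d}F_{k,\ell}^2\,G_\ell^{a_k}\,dx\lesssim1,\qquad k\in\{s,t\}.
\end{equation}
If $p_k=\infty$, this is \eqref{eq:carleson}. If $p_k<\infty$, put $h=g$ when $a_k\leqslant0$ and $h=Mg$ when $a_k>0$. Then
\[
G_\ell^{a_k}\leqslant A_\ell(h^{a_k}).
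\]
For $a_k\leqslant0$ this is Jensen's inequality, and for $a_k>0$ it holds because $G_\ell(x)\leqslant Mg(z)$ for all $z\in B(x,2^{-\ell})$. In both cases $(Sf_k)^2\leqslant g^{4/p_k}\leqslant h^{4/p_k}$ almost everywhere. Hence, by Fubini's theorem,
\[
J_k\leqslant\sum_\ell\int_{\nR^d}A_\ell(F_{k,\ell}^2)\,h^{a_k}\,dx=\int_{\nR^d}(Sf_k)^2\,h^{a_k}\,dx\leqslant\int_{\nR^d}h^2\,dx\lesssim1 .
\]

\subsection{Removing the Shifts}

Let
\[
W_\ell(x)=\max_{1\leqslant j\leqslant n+1}G_\ell(x-2^{-\ell}z_j).
\]
Since $\sum_{k\neq s,t}2/p_k=(a_s+a_t)/2$, the bound \eqref{eq:pointwise} gives
\[
\prod_{k=1}^{n+1}F_{k,\ell}(x-2^{-\ell}z_k)\lesssim\prod_{k\in\{s,t\}}\Big(F_{k,\ell}(x-2^{-\ell}z_k)\,W_\ell(x)^{a_k/2}\Big).
\]
We apply the Cauchy--Schwarz inequality in $(x,\ell)$ and translate $x$ in each of the resulting integrals. This shows that the left-hand side of \eqref{eq:key} is at most a constant times $(I_sI_t)^{1/2}$, where
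\[
I_k=\sum_\ell\int_{\nR^d}F_{k,\ell}(x)^2\,W_\ell(x+2^{-\ell}z_k)^{a_k}\,dx .
\]
It remains to prove that
\begin{equation}\label{eq:Ik}
I_k\lesssim(\log(e+R))^{(1-2/p_k)_+},\qquad k\in\{s,t\}.
\end{equation}

Fix $k\in\{s,t\}$ and write $W_\ell(x+2^{-\ell}z_k)=G_\ell(x)+E_\ell(x)$, that is,
\[
E_\ell(x)=\max_{1\leqslant j\leqslant n+1}\Big(G_\ell\big(x-2^{-\ell}(z_j-z_k)\big)-G_\ell(x)\Big).
\]
The choice $j=k$ shows that $E_\ell\geqslant0$. Since $|z_j-z_k|\leqslant2R$, Lemma \ref{lem:plancherel} shows that
\begin{equation}\label{eq:error}
\sum_\ell\|E_\ell\|_{L_2}^2\lesssim\log(e+R).
\end{equation}

If $p_k\leqslant2$, then $a_k\leqslant0$, so we may discard $E_\ell$ and get $I_k\leqslant J_k\lesssim1$.

If $2<p_k\leqslant\infty$, put $\theta=2/p_k\in[0,1)$, so that $a_k=2(1-\theta)$. By \eqref{eq:pointwise},
\[
F_{k,\ell}^2=F_{k,\ell}^{2\theta}\,F_{k,\ell}^{a_k}\lesssim\big(F_{k,\ell}^2\,G_\ell^{a_k}\big)^\theta .
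\]
Using $(G_\ell+E_\ell)^{a_k}\lesssim G_\ell^{a_k}+E_\ell^{a_k}$ and H\"older's inequality, we obtain
\[
I_k\lesssim J_k+\sum_\ell\int_{\nR^d}\big(F_{k,\ell}^2\,G_\ell^{a_k}\big)^\theta\big(E_\ell^2\big)^{1-\theta}\,dx
\leqslant J_k+J_k^\theta\Big(\sum_\ell\|E_\ell\|_{L_2}^2\Big)^{1-\theta}.
\]
Now \eqref{eq:unshifted} and \eqref{eq:error} give \eqref{eq:Ik}. This proves Proposition \ref{prop:key}, and with it the first part of Theorem \ref{thm:main}. \qed

\section{Proof of Sharpness}\label{sec:converse}

We use the example of \cite{DPS,Haar}, written symmetrically in the $n+1$ functions so that no transposes are needed. Let $\lambda<\lambda_*$. Since $\lambda_*>0$ and $D_\lambda(K)$ is nondecreasing in $\lambda$, we may assume that $\lambda\geqslant0$. Let $1/p_s$ and $1/p_t$, with $s\neq t$, be the two smallest of $1/p_1,\ldots,1/p_{n+1}$. Then $p_s,p_t\geqslant2$ and \eqref{eq:exponent} holds.

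\subsection{The Counterexample}

Let $N$ be a positive integer and $e_1=(1,0,\ldots,0)\in\nR^d$. Define frequencies and shifts by
\[
\omega_s=e_1,\quad\omega_t=-e_1,\quad u_s=u_t=2^Ne_1,\qquad \omega_k=u_k=0\quad\text{for }k\neq s,t .
\]
Put $v_k=u_k-u_{n+1}$, $v=(v_1,\ldots,v_n)$, and $\omega=(\omega_1,\ldots,\omega_n)$. Note that $\sum_{k=1}^{n+1}\omega_k=0$ and $|\omega|\in\{1,\sqrt2\}$.

Let $\rho=1/(10n)$. Choose $\kappa$ with $\widehat\kappa\in C_c^\infty(\nR^{nd})$ supported in $|\xi-\omega|\leqslant\rho$ and equal to $1$ for $|\xi-\omega|\leqslant\rho/2$. Then $K=\kappa(\cdot-v)$ satisfies \eqref{eq:kernel}, and $D_\lambda(K)\lesssim N^\lambda$ because $|v|\lesssim2^N$.

Let $\delta=\rho/n$. Choose $\eta$ with $0\leqslant\widehat\eta\in C_c^\infty(\nR^d)$ supported in $0<|\zeta|\leqslant\delta$ and positive at $\delta e_1/(2n)$ and at $-\delta e_1/2$. Then
\[
c:=\int_{\nR^d}\eta^{n+1}\,dx=\int_{\nR^{nd}}\prod_{k=1}^{n+1}\widehat\eta(\xi_k)\,d\xi>0 .
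\]
For $1\leqslant j\leqslant N$ and $1\leqslant k\leqslant n+1$, define $f_{k,j}$ by
\[
f_{k,j}(x-2^{-j}u_k)=\eta(x)\,e^{2\pi i2^j\omega_k\cdot x}.
\]
Thus $\widehat{f_{k,j}}$ is supported where $|2^{-j}\xi_k-\omega_k|\leqslant\delta/2$, and $f_{k,j}=\eta$ for $k\neq s,t$. We take
\[
f_k=\sum_{j=1}^Nf_{k,j}\quad\text{for }k\in\{s,t\},\qquad f_k=\eta\quad\text{for }k\neq s,t .
\]
All these functions lie in $\cS_0(\nR^d)$, since their Fourier transforms vanish near the origin.

\subsection{Estimating Both Sides}

For $k\in\{s,t\}$ we have $|f_k(x)|\leqslant\sum_{j=1}^N|\eta(x+2^{N-j}e_1)|$, a sum of $N$ distinct integer translates of $|\eta|$. Hence $\|f_k\|_{L_\infty}\lesssim1$ and $\|f_k\|_{L_1}\lesssim N$, so that $\|f_k\|_{L_{p_k}}\lesssim N^{1/p_k}$. As $H_{p_k}=L_{p_k}$ for these two indices, and the other functions do not depend on $N$,
\begin{equation}\label{eq:norms}
\prod_{k=1}^{n+1}\|f_k\|_{H_{p_k}}\lesssim N^{1/p_s+1/p_t}=N^{1-\lambda_*}.
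\end{equation}

Next we compute $\Lambda_\ell$ from the first formula in \eqref{eq:form}. On the support of $\widehat K(2^{-\ell}\cdot)$ we have $|2^{-\ell}\xi_k-\omega_k|\leqslant n\rho=1/10$ for every $k\leqslant n+1$. For $k\in\{s,t\}$ this gives $2^{-\ell}|\xi_k|\in[0.9,1.1]$, while $2^{-j}|\xi_k|\in[0.9,1.1]$ on the support of $\widehat{f_{k,j}}$. So only the term $j=\ell$ of $f_k$ contributes, and $\Lambda_\ell=0$ unless $1\leqslant\ell\leqslant N$.

For such $\ell$, we have $|2^{-\ell}\xi-\omega|\leqslant\sqrt n\,\delta/2\leqslant\rho/2$ on the support of $\prod_k\widehat{f_{k,\ell}}(\xi_k)$, and therefore $\widehat K(2^{-\ell}\xi)=e^{-2\pi i2^{-\ell}v\cdot\xi}$ there. By Fourier inversion, a translation in $x$, and the identity $\sum_k\omega_k=0$,
\[
\Lambda_\ell(f_1,\ldots,f_{n+1})=\int_{\nR^d}\prod_{k=1}^{n+1}f_{k,\ell}(x-2^{-\ell}v_k)\,dx
=\int_{\nR^d}\prod_{k=1}^{n+1}f_{k,\ell}(x-2^{-\ell}u_k)\,dx=c .
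\]
Thus $\int T(f_1,\ldots,f_n)f_{n+1}\,dx=cN$. Together with \eqref{eq:duality} and \eqref{eq:norms}, this gives
\[
\frac{\|T(f_1,\ldots,f_n)\|_{Y_p}}{D_\lambda(K)\prod_{k=1}^n\|f_k\|_{H_{p_k}}}
\gtrsim\frac{N}{D_\lambda(K)\prod_{k=1}^{n+1}\|f_k\|_{H_{p_k}}}\gtrsim N^{\lambda_*-\lambda}.
\]
The right-hand side tends to infinity with $N$, which proves the second part of Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{BS} A. Baernstein II and E. T. Sawyer, \emph{Embedding and multiplier theorems for $H^p(\nR^n)$}, Mem. Amer. Math. Soc. 53 (1985), no. 318.

\bibitem{Cen} X. Cen, \emph{Sharp logarithmic bounds and endpoint estimates for multilinear rough singular integral operators}, preprint (2026), arXiv:2612.01785.

\bibitem{CV} W. S. Cohn and I. E. Verbitsky, \emph{Factorization of tent spaces and Hankel operators}, J. Funct. Anal. 175 (2000), 308--329.

\bibitem{DPS} G. Dosidis, B. J. Park, and L. Slav\'ikov\'a, \emph{Bilinear rough singular integrals near the critical integrability via sharp Fourier multiplier criteria}, Trans. Amer. Math. Soc. (2026), arXiv:2402.15785.

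\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. 84 (1986), 541--561.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

\bibitem{Gra} L. Grafakos, \emph{Modern Fourier Analysis}, 3rd ed., Graduate Texts in Mathematics 250, Springer, 2014.

\bibitem{Haar} A. Haar, \emph{The interplay of shifted square and maximal function estimates in the context of multilinear Fourier multipliers}, preprint (2025), arXiv:2512.01599.

\bibitem{Hor} L. H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces}, Acta Math. 104 (1960), 93--140.

\bibitem{Mus} C. Muscalu, \emph{Calder\'on commutators and the Cauchy integral on Lipschitz curves revisited I. First commutator and generalizations}, Rev. Mat. Iberoam. 30 (2014), 727--750.

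\bibitem{Park} B. J. Park, \emph{Vector-valued estimates for shifted operators}, arXiv:2401.17785.

\bibitem{See} A. Seeger, \emph{Remarks on singular convolution operators}, Studia Math. 97 (1990), 91--114.

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{SW} E. M. Stein and S. Wainger, \emph{Problems in harmonic analysis related to curvature}, Bull. Amer. Math. Soc. 84 (1978), 1239--1295.

\end{thebibliography}

\end{document}
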